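\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hom}{Hom}

\title{Stein fillings of contact toric manifolds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

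\begin{document}
\begin{abstract}
We classify the Stein fillable contact toric manifolds of dimension $2n-1\geq 7$ with torsion first Chern class: they are the boundaries of $T^*\T^k\times\C^{n-k}$. In particular, the link of an isolated $\Q$-Gorenstein toric singularity of complex dimension at least four has no Stein filling. This is a symplectic version of Altmann's rigidity theorem. The proof rests on a divisibility property of the disc potential of a Lagrangian torus in a Liouville filling.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Compact contact toric manifolds were classified by Lerman in 2003 \cite{Ler}. Their symplectizations, the symplectic toric cones, are the local models for the isolated singularities of the symplectic toric stratified spaces classified by Burns, Guillemin, and Lerman \cite{BGL} and by Wolbert \cite{Wol}. With the list of singularities in hand, one would like to know which of them can be removed. Algebraic geometry offers two ways to remove a singularity, resolution and smoothing. Their symplectic counterparts replace the tip of the cone by a strong filling of its link, or by a Stein filling. Marinkovi\'c \cite{Mar} showed that every contact toric manifold of dimension at least seven has a strong filling. This paper is about Stein fillings.

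In 1995, Altmann \cite{Alt} proved that an isolated $\Q$-Gorenstein toric singularity of complex dimension at least four is rigid. Its link therefore bounds no Milnor fiber. This does not exclude other Stein fillings, which need have neither an algebraic structure nor a torus action. For cyclic quotient singularities, Stein fillings were ruled out by Eliashberg, Kim, and Polterovich \cite{EKP}, and Zhou \cite{Zhou} has ruled out even Liouville fillings in many cases. There are also topological obstructions to Stein fillability \cite{PP,BCS,Oba}. These cannot settle the question: by Bowden, Crowley, and Stipsicz \cite{BCS}, every almost contact structure on a simply connected $7$-manifold with torsion-free $\pi_2$ contains a Stein fillable contact structure.

The $\Q$-Gorenstein condition says that the first Chern class of the link is torsion. Under this hypothesis we obtain a complete answer.

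\begin{thm}\label{t:main}
Let $Y$ be a contact toric manifold of dimension $2n-1\geq7$ with torsion first Chern class. Then $Y$ is Stein fillable if and only if it is isomorphic, up to an automorphism of the torus, to the boundary of $T^*\T^k\times\C^{n-k}$ for some $0\leq k\leq n$. In particular, if $Y$ is Stein fillable and of Reeb type, then $Y$ is the standard sphere.
\end{thm}

Neither the dimension bound nor the hypothesis on the Chern class can be dropped (Remark \ref{r:sharp}). We deduce Theorem \ref{t:main} from a statement about Liouville fillings.

\begin{thm}\label{t:liouville}
Let $Y$ be a contact toric manifold of Reeb type and of dimension at least seven, with $c_1(Y)=0$. Let $W$ be a Liouville filling of $Y$ with $c_1(W)$ torsion. Then the restriction map $H^2(W;\Q)\to H^2(Y;\Q)$ is zero.
\end{thm}

Theorem \ref{t:main} also determines which monotone toric manifolds are symplectic hyperplane sections. The hypothesis on the complement below is the one satisfied by Donaldson's hypersurfaces \cite{Gir}.

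\begin{cor}\label{c:hyperplane}
Let $B$ be a symplectic hypersurface in a closed integral symplectic manifold, Poincar\'e dual to the symplectic class. Suppose that the complement of a tubular neighborhood of $B$ is a Stein filling of the prequantization of $B$. If $B$ is a monotone toric manifold of dimension at least six, then $B$ is a projective space in which lines have area one.
\end{cor}

The cone over $Y$ contains a monotone Lagrangian torus $L$, and a filling $W$ gives $L$ a disc potential $F$. Only the boundary terms of $F$ can be computed, since the others depend on $W$. A class $h\in H^2(W)$ that is nonzero on $Y$ deforms $F$ in a nontrivial way. We show algebraically that along some arc the derivative of $F$ in the direction $h$ then vanishes to lower order than its derivatives in the directions of $H^1(L)$. We show by Floer theory, in a symplectic cut of $W$, that this is impossible.

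Several ingredients have precedents. That derivatives of the potential are eigenvalues of quantum multiplication goes back to Auroux, Kontsevich, and Seidel \cite{Aur}, and the action of ambient classes on Lagrangian Floer cohomology is developed in \cite{BC,She}. Newton polytopes of potentials in toric degenerations are studied in \cite{GM}. Comparing Floer theory in a manifold with Hamiltonian orbits in a divisor complement is a theme of \cite{Ton,BSV}. The new steps are the divisibility theorem (Theorem \ref{t:div}) and its use in Proposition \ref{p:arc}.

Section \ref{s:review} recalls what we need about contact toric manifolds. Part \ref{part:pot} constructs the potential and proves the divisibility theorem. Part \ref{part:class} contains the algebraic argument, the proofs of the results above, and examples. An appendix proves a known fact about logarithmic Gauss maps.
\\

\noindent{\bf Notation and Conventions:} $G=\fg/\Z_G$ is a torus of dimension $n\geq4$, and $\Z_G^*\subset\fg^*$ is its weight lattice. Contact manifolds are closed, connected, and co-oriented, and fillings are compact and connected. Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$. For $a\in\Z_G^*$, the corresponding monomial on a toric variety is $\chi^a$. The order of vanishing of a series in $\C((s))$ is written $\ord$.

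We use the standard transversality, gluing, and orientation theory for Floer's equation, as in \cite{FHS,Sei} and \cite[Section 2]{She}. For curves in orbifolds we use Gromov compactness and the index formula \cite{CR,CP}; the latter is stated in Section \ref{s:cut}. No virtual techniques are needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contact toric manifolds}\label{s:review}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Y$ be a contact toric $G$-manifold. Write $(M,\omega,\mu)$ for its symplectization with the homogeneous moment map.

\begin{thm}[Theorem 2.18, \cite{Ler}]\label{t:lerman}
If $G$ acts freely, then $Y$ is the cosphere bundle of $\T^n$. Otherwise $Y$ is determined by its moment cone
\[C=\mu(M)\cup\{0\}=\{x\in\fg^*\mid \la x,v_i\ra\geq0,\ 1\leq i\leq d\},\]
where the $v_i\in\Z_G$ are the primitive normals to the facets. This cone is {\sf good}: the $v_i$ that vanish on a given nonzero face are part of a basis of $\Z_G$.
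\end{thm}

If $C$ contains a line, then all the $v_i$ vanish on a nonzero face. Hence $Y$ is the boundary of $T^*\T^k\times\C^{n-k}$, where $k=n-d$. If $C$ contains no line, $Y$ is of {\em Reeb type}, and we assume this from now on.

In this case $M$ is a K\"ahler quotient of $\C^d$ with its vertex removed. As a complex manifold it is the punctured affine toric variety of the cone $\sigma$ spanned by the $v_i$. The group $\pi_1(Y)$ is the finite quotient of $\Z_G$ by the span of the $v_i$ \cite{Ler2}.

Let $L\subset M$ be a free orbit, so that $H_1(L)=\Z_G$. The complement of the $d$ toric divisors in $M$ retracts onto $L$. Hence $H_2(M,L)$ has a basis $\beta_1,\ldots,\beta_d$, where $\beta_i$ is the standard holomorphic disc meeting the $i$-th divisor and $\partial\beta_i=v_i$. The inclusion $L\to M$ is homotopic to a map into a circle orbit, so it vanishes on $H^2$. We get an exact sequence
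\begin{equation}\label{eq:H2}
\Z_G^*\longrightarrow H^2(M,L;\Z)=\Z^d\longrightarrow H^2(Y;\Z)\longrightarrow0,
\end{equation}
whose first map is $a\mapsto(\la a,v_i\ra)_i$. The class $c_1(Y)$ is the image of $(1,\ldots,1)$.

Thus $c_1(Y)=0$ exactly when there is $m\in\Z_G^*$ with $\la m,v_i\ra=1$ for all $i$. The $v_i$ are then the vertices of a polytope $Q$ of dimension $n-1$. Each facet $E$ of $Q$ is cut out by the primitive generator $a_E$ of an edge of $C$. Since $C$ is good, the proper faces of $Q$ are simplices whose vertices are part of a basis of $\Z_G$. In particular, the only lattice points of $\partial Q$ are its vertices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{The potential of a Liouville filling}\label{part:pot}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this part, $Y$ and $W$ are as in Theorem \ref{t:liouville}. In Section \ref{s:pot} we define the potential $F$ and compute its boundary terms. In Section \ref{s:cut} we cut the filling along a toric divisor $D$, which adds one monomial to $F$ and creates orbifold points. In Section \ref{s:floer} we check that Floer theory avoids those points. We then express powers of the derivatives of $F$ as counts of strips. In Section \ref{s:div} we show that these strips must meet $D$ many times.

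%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The disc potential}\label{s:pot}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Liouville flow identifies $M$ with the complement of the skeleton in the completion $\hW$. Extend $\mu$ by zero on the skeleton. Put
\[\xi=v_1+\cdots+v_d,\qquad W_\epsilon=\{\la\mu,\xi\ra\leq\epsilon\},\qquad L=\mu^{-1}(m).\]

Let $\Omega$ be $\chi^m$ times an invariant holomorphic volume form of the open complex orbit. It extends to $M$ with no zeros or poles. Since $c_1(W)$ is torsion and $H^1(Y;\Q)=0$, the relative first Chern class of $W_\epsilon$ defined by $\Omega$ is torsion. So a power of $\Omega$ extends over $W_\epsilon$ without zeros. It follows that a class $\beta\in H_2(\hW,L)$ has Maslov index $2\la m,\partial\beta\ra$. Its area is $\la m,\partial\beta\ra$, so $L$ is monotone.

Fix a spin structure on $L$, and let $A$ be $H_2(\hW,L;\Z)$ modulo torsion. Take a generic compatible almost complex structure that is toric outside a compact set. For $\beta\in A$ of area one, let $N_\beta$ be the signed number of holomorphic discs in the class $\beta$ with boundary passing through a generic point of $L$. These discs have minimal area and $\hW$ is exact, so there is no bubbling. Hence the $N_\beta$ do not depend on the choices, and only finitely many are nonzero.

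\begin{defn}
The {\sf potential} of $W$ is $F=\sum N_\beta e^\beta\in\Z[A]$. For a ring $R$ and a homomorphism $\rho:A\to R^\times$, its {\sf gradient} at $\rho$ is
\[\nabla F(\rho)=\sum N_\beta\,\rho(\beta)\,\beta\in A\otimes R.\]
We write $\partial\nabla F(\rho)\in\Z_G\otimes R$ for the image of the gradient under the boundary map.
\end{defn}

Let $a$ be $m$ or one of the $a_E$. The modulus of $\chi^a$ is a positive constant $r_a$ on $L$, and it tends to zero at the vertex of $M$. Choose $\epsilon$ so small that $|\chi^a|<r_a/2$ on $W_\epsilon\cap M$ for all these $a$. Let $J^0$ be a compatible almost complex structure that is toric outside $W_\epsilon$.

\begin{lemma}\label{l:winding}
Let $w$ be a $J^0$-holomorphic disc with boundary on $L$. Then $\la a,\partial w\ra\geq0$. If $\la a,\partial w\ra=0$, then $w$ avoids $W_\epsilon$ and $\chi^a\circ w$ is constant. The same conclusion holds for a $J^0$-holomorphic sphere that meets $L$. If $\la a,\partial w\ra=1$, then $w$ is somewhere injective near its boundary.
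\end{lemma}

\begin{proof}
Let $O$ be the set of points of the domain at which $w\notin W_\epsilon$ and $|\chi^a\circ w|>r_a/2$. On $O$ the function $\chi^a\circ w$ is holomorphic, and it is proper as a map to $\{|z|>r_a/2\}$.

For a disc, the maximum principle gives $|\chi^a\circ w|\leq r_a$. By the argument principle, each value in the annulus $r_a/2<|z|<r_a$ is taken $\la a,\partial w\ra$ times. This proves the first and last assertions. If that number is zero, or if $w$ is a sphere meeting $L$, then $\chi^a\circ w$ is constant on a component of $O$. Such a component is open and closed, so it is the whole domain.
\end{proof}

\begin{prop}\label{p:shape}
If $N_\beta\neq0$, then $\partial\beta\in Q$. If moreover $\partial\beta\in\partial Q$, then $\beta=\beta_i$ for some $i$. Finally, $N_{\beta_i}=\pm1$ for every $i$.
\end{prop}

\begin{proof}
Compute $N_\beta$ with generic structures converging to $J^0$. If $N_\beta\neq0$, we obtain a $J^0$-holomorphic disc in the class $\beta$. By Lemma \ref{l:winding}, $\la a_E,\partial\beta\ra\geq0$ for all $E$. Since $\la m,\partial\beta\ra=1$, this gives $\partial\beta\in Q$.

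If $\partial\beta$ lies in the facet $E$, the disc lies in a nonzero level set of $\chi^{a_E}$. That level set is $\C^{n-1}\times\{\mathrm{pt}\}$ in the toric chart $\C^{n-1}\times\C^*$ of $E$. A disc of area one there is a standard disc $\beta_i$. Exactly one standard disc in each class passes through each point of $L$, and it is regular \cite{CO}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symplectic cuts of a filling}\label{s:cut}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a primitive vector $u\in\Z_G$ with $\la m,u\ra=0$. Let $(V,J_V)$ be the K\"ahler quotient of $\C^{d+1}$ with moment image
\[C\cap\{x\mid\la x,u\ra\geq-1\}.\]
The fan of $V$ consists of the faces of $\sigma$ and the cones spanned by $u$ and certain proper faces of $\sigma$. Let $D$ be the divisor of $u$, and let $o$ be the fixed point over $0$.

Taking the last coordinate of $\C^{d+1}$ to be real and positive identifies $V\setminus(D\cup o)$ symplectically with $\{\la\mu,u\ra>-1\}\subset M$. Replacing $o$ by the skeleton of $W$, we obtain a symplectic orbifold $X$. It is the symplectic cut of $\hW$ along $\la\mu,u\ra=-1$. Its singular locus $\Sigma$ lies in $D$, and we put $X^\circ=X\setminus\Sigma$.

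We record three facts.
\begin{itemize}
\item The fan of $V$ has convex support, so the regular functions on $V$ give a proper plurisubharmonic function. The maximum principle therefore confines all the curves below to compact sets.
\item The monomial $\chi^m$ is holomorphic on all of $V$. Its nonzero level sets avoid $\Sigma$ and are copies of $\C\times(\C^*)^{n-2}$. They contain the standard discs meeting $D$, whose class we call $\beta_u$. We have $\partial\beta_u=u$ and $\area(\beta_u)=1$.
\item The form $\Omega$ of $V$ has a simple pole along $D$ and no other zeros or poles. As before, a power of it extends over $W_\epsilon$.
\end{itemize}

Recall that the {\em age} of a unitary matrix with eigenvalues $e^{2\pi i\theta_j}$, $0\leq\theta_j<1$, is $\sum\theta_j$.

\begin{lemma}\label{l:age}
Every nontrivial element of an isotropy group of $X$ has age greater than one.
\end{lemma}

\begin{proof}
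Such an element is a nonzero lattice vector $v=\sum\theta_iv_i+\theta u$ with coefficients in $[0,1)$, where the $v_i$ span a proper face of $\sigma$. Its age is $\sum\theta_i+\theta$. Since $C$ is good, $\theta>0$. Since $u$ is primitive, $\sum\theta_i>0$. But $\sum\theta_i=\la m,v\ra$ is an integer.
\end{proof}

\begin{rem}\label{r:index}
Suppose a curve that is holomorphic near $\Sigma$ meets $\Sigma$ at an isolated point $\zeta$ of its domain. Near $\zeta$ it lifts to an orbifold chart, with some monodromy. If the monodromy is nontrivial, let $e$ be its age. If it is trivial, let $e$ be the complex codimension of the stratum of $\Sigma$ that is met. In both cases $e>1$ by Lemma \ref{l:age}.

The orbifold index formula \cite{CR,CP} says the following. The expected dimension of the space of such curves is given by the usual formula, using the rational Chern number or Maslov index, minus $2(e-1)$ for each such point $\zeta$. If the position of $\zeta$ is prescribed, one subtracts $2e$ instead.
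\end{rem}

Fix a compact set $U\subset X\setminus D$ whose interior contains
\[\{\la\mu,\xi\ra\leq\la m,\xi\ra+2,\ \la\mu,u\ra\geq-\tfrac23\}.\]
Shrink $\epsilon$ so that this set contains $W_\epsilon$. All almost complex structures on $X$ will be compatible with $\omega$ and equal to $J_V$ outside $U$.

\begin{lemma}\label{l:theta}
There is a closed $2$-form $\theta$ on $X$, cohomologous to $\omega$, which vanishes on $U$ and is nonnegative on $J_V$-complex lines. Its integral over a surface with boundary in $U$ is the intersection number with $D$. For $\beta\in H_2(X,L)$, both the area and half the Maslov index are equal to $\la m,\partial\beta\ra+\beta\cdot D$.
\end{lemma}

\begin{proof}
On $V\setminus(D\cup o)$ we have $\omega=dd^cg$, where $g$ is the invariant K\"ahler potential whose gradient in logarithmic coordinates is $\mu$ (see \cite{BGL2}). It tends to $+\infty$ at $D$ and at infinity. Since $H^1(Y;\R)=0$, the form $d^cg$ agrees outside $W_\epsilon$ with a primitive $\lambda$ of $\omega$ on $X\setminus D$.

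Let $b$ be larger than the values of $g$ on $U$. Let $\kappa$ be a nonincreasing function equal to $1$ on $(-\infty,b]$ and to $0$ on $[b+1,\infty)$. Put
\[\theta=\omega-d\big(\kappa(g)\lambda\big)=(1-\kappa(g))\,\omega-\kappa'(g)\,dg\wedge d^cg.\]
This form vanishes on $U$ and is nonnegative on complex lines. On $X\setminus D$ it has the primitive $(1-\kappa(g))\lambda$, which vanishes on $U$. So its class in $H^2(X,U;\R)$ is a multiple of the dual of $D$.

By Stokes' theorem, $\area(\beta)=\int_\beta\theta+\la m,\partial\beta\ra$. Taking $\beta=\beta_u$ shows that the multiple is $1$. The Maslov index is computed from $\Omega$.
\end{proof}

In particular, the Chern number of a closed curve in $X$ equals its area.

\begin{lemma}\label{l:homology}
Modulo torsion, $H_2(X^\circ,L;\Z)=A\oplus\Z\beta_u$.
\end{lemma}

\begin{proof}
The inclusion $X\setminus D\to\hW$ is a homotopy equivalence. The divisor $D\cap X^\circ$ is a smooth connected toric variety whose rays span $\fg/\R u$, so its first homology is finite. The claim follows from the sequence of the triple $(X^\circ,X\setminus D,L)$ and the Thom isomorphism.
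\end{proof}

From now on $J^0$ denotes a structure on $X$ equal to $J_V$ outside $W_\epsilon$. For small $\epsilon$, Lemma \ref{l:winding} holds in $X$ for $a=m$, with the same proof.

\begin{prop}\label{p:small}
Let $J$ be sufficiently close to $J^0$.
\begin{enumerate}
\item Every nonconstant stable $J$-holomorphic disc on $L$ of area at most one is a single somewhere injective disc of area one in $X^\circ$. In particular, no nonconstant sphere of area at most one meets $L$.
\item For generic $J$, the count of discs of area one through a point of $L$ is $F\pm e^{\beta_u}$.
\item For generic $J$, the nonconstant spheres of area at most one are covered by countably many images of manifolds of dimension at most $2n-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider $J^0$ first. By Lemma \ref{l:winding}, a sphere meeting $L$ lies in $\C\times(\C^*)^{n-2}$ and is constant. A nonconstant disc $w$ with $\la m,\partial w\ra=0$ lies in such a level set. It has area at least one, with equality only for the standard discs $\beta_u$, which are embedded and regular.

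Any other nonconstant disc has $\la m,\partial w\ra\geq1$ and $w\cdot D\geq0$. So it has area at least one. If equality holds, then $w$ misses $D$ and is somewhere injective. This proves (1) for $J^0$, and Gromov compactness gives it for nearby $J$.

For (2), it remains to identify the count of discs with $w\cdot D=0$. These satisfy $\int w^*\theta=0$, so they stay in $\{g\leq b+1\}$, because $\theta=\omega$ outside that set. Change $J$ outside a neighborhood of this set to get a compatible structure on $\hW$ that is toric at infinity. Extend $\theta$ to $\hW$ by $\omega$. It has a primitive vanishing on $L$, so all discs for the new structure also stay in $\{g\leq b+1\}$. The two counts therefore agree.

For (3), a sphere that misses the interior of $U$ is $J_V$-holomorphic, so $\chi^m$ is constant on it. If the sphere is nonconstant, it lies in the divisor $\{\chi^m=0\}$. Any other sphere covers a simple one that meets the interior of $U$, and these are regular for generic $J$. By Remark \ref{r:index}, simple spheres of area $\alpha\leq1$ with one marked point form manifolds of dimension at most $2n-4+2\alpha$.
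\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Floer complex of the cut}\label{s:floer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a generic $J_*$ as in Proposition \ref{p:small}. Fix also $h\in\Hom(A,\Z)$. By Lemma \ref{l:homology}, it extends to a class in $H^2(X^\circ,L;\Z)$ with $h(\beta_u)=0$. Represent this class by a generic properly embedded co-oriented submanifold $Z\subset X^\circ$ of codimension two, disjoint from $L$.

\begin{defn}
Let $S$ be a Riemann surface with distinct interior marked points. A {\sf datum} on $S$ is a pair $(K,J)$ as follows.
\begin{itemize}
\item $K$ is a $1$-form on $S$ with values in functions on $X$ that are constant outside $U$. On vectors tangent to $\partial S$, its values vanish on $L$.
\item $J$ is a family of almost complex structures parametrized by $S$. It equals $J_*$ on $\partial S$ and at the marked points.
\end{itemize}
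A {\sf solution} is a map $w:(S,\partial S)\to(X,L)$ of finite energy with $(dw-X_K)^{0,1}=0$.
\end{defn}

Every solution is $J_V$-holomorphic wherever it lies outside $U$. Hence
\begin{equation}\label{eq:positive}
w^*\theta\geq0\quad\text{pointwise}.
\end{equation}
Generic data achieve transversality for all solutions that enter the interior of $U$. This includes solutions with prescribed behavior along $\Sigma$, since the perturbation takes place away from $\Sigma$. We only consider solutions whose ends lie in $U$, and these meet $\Sigma$ in finitely many points.

\begin{lemma}\label{l:dimension}
Let $w$ be a solution that enters the interior of $U$, for a generic datum or a generic one-parameter family of data. Attach finitely many trees of holomorphic spheres to $w$ at interior points. Assume that each marked point is mapped to $Z\cup\Sigma$ or carries a nonconstant tree.

Let $I$ be the dimension given by the usual index formula for solutions in the class of the whole configuration that map the marked points to $Z$. Then $w$ belongs to a regular moduli space of dimension at most $I$. The inequality is strict if there is a nonconstant tree or if $w$ meets $\Sigma$.
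\end{lemma}

\begin{proof}
Forget the trees, and record the points at which $w$ meets $\Sigma$. Forgetting a tree of area $\alpha>0$ lowers the dimension by $2\alpha$. An unmarked point mapped to $\Sigma$ lowers it by $2(e-1)>0$.

Now consider a marked point $\zeta$ that carries a nonconstant tree or is mapped to $\Sigma$. Dropping the condition $w(\zeta)\in Z$ raises the dimension by $2$. We check in three cases that the net change at $\zeta$ is negative.
\begin{itemize}
\item If $w(\zeta)\in\Sigma$, we lose $2e>2$.
\item If $w(\zeta)\notin\Sigma$ and the tree has area $\alpha>1$, we lose $2\alpha>2$.
\item If $w(\zeta)\notin\Sigma$ and $\alpha\leq1$, then $w(\zeta)$ lies in the set described in Proposition \ref{p:small}(3). This is a condition of codimension at least two, so we lose at least $2+2\alpha$.\qedhere
\end{itemize}
\end{proof}

Choose a perfect Morse function on $L$. Extend it to a $C^2$-small Hamiltonian supported near $L$, whose chords are the $2^n$ critical points. Together with a generic path of structures close to $J^0$ that starts and ends at $J_*$, this gives a translation invariant datum on the strip $\R\times[0,1]$. All our data on the strip will agree with it on the ends. Grade the critical points by Morse index. A strip in the class $\beta$ with input $p$ and output $p'$ then has index
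\begin{equation}\label{eq:stripindex}
|p'|-|p|+2\area(\beta).
\end{equation}

\begin{rem}\label{r:compact}
Consider a Gromov--Floer limit of strips in a moduli space of dimension at most one. Each strip component lies in a moduli space whose dimension is an integer. Since $L$ is orientable, the parity of this integer is not affected by bubbles or orbifold points. By Lemma \ref{l:dimension}, a sphere bubble or a point on $\Sigma$ therefore costs at least two dimensions. By Proposition \ref{p:small}(1), so does a disc bubble that carries no marked point.

Thus these moduli spaces lie in $X^\circ$, and they have the same compactifications as in a closed monotone manifold. The gluing and orientation theory is local along the curves, so it applies unchanged.
\end{rem}

Now let $\rho:A\to\C[[s]]^\times$ be a homomorphism, and suppose that
\begin{equation}\label{eq:critical}
\partial\nabla F(\rho)=q\,u\qquad\text{for some nonzero }q\in\C[[s]].
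\end{equation}
Extend $\rho$ to a homomorphism $A\oplus\Z\beta_u\to\C((s))^\times$ by $\rho(\beta_u)=\mp q$, with the sign opposite to that in Proposition \ref{p:small}(2). Summing over the discs of area one in $X$, we get
\begin{equation}\label{eq:sums}
\sum N_\beta\,\rho(\beta)\,\partial\beta=0,\qquad
\sum N_\beta\,\rho(\beta)\,h(\beta)=y,\qquad\text{where } y:=\la h,\nabla F(\rho)\ra.
\end{equation}
Note also that
\begin{equation}\label{eq:order}
\ord\rho(\beta)=(\beta\cdot D)\ord q.
\end{equation}

Let $CF$ be the $\C((s))$-vector space spanned by the critical points. We define operators on $CF$ by counting rigid strips, with a strip in the class $\beta$ weighted by $\pm\rho(\beta)$. Let $\delta$ be the Floer differential. Given $k$ distinct interior points of the strip and a generic datum, let $T_k$ count the solutions that map all $k$ points to $Z$.

\begin{prop}\label{p:power}
For every choice of points and generic datum, $T_k=\pm y^k\,\mathrm{id}$.
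\end{prop}

\begin{proof}
We recall the arguments from the monotone case \cite{Aur,BC,She}, which apply by Remark \ref{r:compact}.

First we show that $\delta=0$. For $a\in H^1(L;\Z)$, let $\iota_a$ count strips that map the boundary point $(0,0)$ to a generic hypersurface of $L$ dual to $a$. The ends of the corresponding one-dimensional moduli spaces are broken strips, and constant strips with a disc of area one attached at the marked point. By \eqref{eq:sums},
\[\delta\iota_a+\iota_a\delta=\pm\sum N_\beta\,\rho(\beta)\,\la a,\partial\beta\ra\,\mathrm{id}=0.\]
Strips of area zero stay near $L$ and compute its cohomology \cite{Oh}. Their contribution to $\delta$ vanishes because the Morse function is perfect, and their contribution to $\iota_a$ is the cup product with $a$. By \eqref{eq:stripindex}, all other contributions have lower degree.

So the generator $p_0$ of degree zero satisfies $\delta p_0=0$. Since $H^1(L)$ generates $H^*(L)$, the images of $p_0$ under products of the $\iota_a$ span $CF$. Hence $\delta=0$, and chain homotopic operators on $CF$ are equal. In particular $T_k$ does not depend on the points or the datum.

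Next let $k=1$, and move the marked point to the boundary of the strip. Since $Z\cap L=\emptyset$, in the limit the marked point lies on a nonconstant disc bubble. For dimension reasons this disc has area one and the strip is constant. So $T_1=\pm y\,\mathrm{id}$ by \eqref{eq:sums}. Finally, moving one of $k$ points to an end of the strip gives $T_k=\pm T_1T_{k-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The divisibility theorem}\label{s:div}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We will choose data for which every strip counted by $T_k$ meets $D$ about $k$ times or more. The natural approach is to let the marked points collide, so that they lie on a sphere. However, that sphere could be constant at a point of $\Sigma$, where transversality fails. We prevent this with a large Hamiltonian term.

Let $\varphi_1$ be a nonincreasing function equal to $1$ up to $\la m,\xi\ra+1$ and to $0$ from $\la m,\xi\ra+2$ on. Let $\varphi_2:\R\to[0,1]$ equal $0$ on $(-\infty,-\frac23]$ and $1$ on $[-\frac13,\infty)$. Put
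\[H=1-\varphi_1(\la\mu,\xi\ra)\,\varphi_2(\la\mu,u\ra).\]
Then $H=0$ near $L$ and near the skeleton, and $H=1$ outside $U$. Since $\la m,u\ra=0$, the function $H$ is nondecreasing in the direction $m$ when regarded as a function of $\mu$.

For a nondegenerate Hamiltonian orbit $\gamma$ in $X\setminus D$, put $\deg\gamma=n-\mathrm{CZ}(\gamma)$. The Conley--Zehnder index is computed using $\Omega$, so it may be a rational number.

\begin{lemma}\label{l:orbits}
There is a constant $C_0$, depending only on $n$, with the following property. For every $c>0$ there are arbitrarily small time-dependent perturbations $H_\tau$ of $cH$, equal to $c$ on $\{H=1\}$, such that every $1$-periodic orbit $\gamma$ of $H_\tau$ is either a constant in $\{H=1\}$ or is nondegenerate with $\deg\gamma\leq C_0$.
\end{lemma}

\begin{proof}
A generic perturbation on the open set $\{H<1\}$ makes the orbits in that set nondegenerate. Recall that the mean index is a continuous quasimorphism on paths of symplectic matrices. Its defect, and its difference from $\mathrm{CZ}$, are bounded in terms of $n$. So it suffices to bound from below the mean index of the orbits of $cH$.

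Near the skeleton the flow is trivial. Elsewhere an orbit has the form $\tau\mapsto\exp(\tau v)\cdot z$, where $v\in\fg$ is the differential of $cH$ with respect to $\mu$. Thus $\la m,v\ra\geq0$.

The linearized flow is the product of the linearized action of $\exp(\tau v)$ and a shear $1+\tau N$. Here $N^2=0$, because $N$ factors through $d\mu$ and takes values tangent to the $G$-orbit. The shear has mean index zero. The first factor is unitary and multiplies $\Omega$ by $e^{2\pi i\tau\la m,v\ra}$, so it has mean index $2\la m,v\ra\geq0$.
\end{proof}

\begin{thm}\label{t:div}
Let $u\in\Z_G$ be primitive with $\la m,u\ra=0$. Let $\rho:A\to\C[[s]]^\times$ be a homomorphism such that $\partial\nabla F(\rho)=qu$ with $q\neq0$. Then for every $h\in\Hom(A,\Z)$,
\[\ord\la h,\nabla F(\rho)\ra\geq\ord q.\]
\end{thm}

\begin{proof}
Use the cut $X$ defined by $u$ and the notation of Section \ref{s:floer}. Fix $k$, put $c=k+n+10$, and take $H_\tau$ from Lemma \ref{l:orbits}.

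\medskip
\noindent{\bf Step 1: the data.} Let $S_+=(\R\times S^1)\cup\{+\infty\}$ be a plane, with coordinates $(r,\tau)$ and $k$ marked points. On $S_+$ take a generic datum whose $1$-form is a small perturbation of $\kappa(r)H_\tau\,d\tau$. Here $\kappa$ is nonincreasing, equal to $1$ for $r\leq0$ and to $0$ for $r\geq1$. The perturbation is taken to decay rapidly as $r\to-\infty$.

Let $S_-$ be the strip with one interior puncture. Choose a closed $1$-form $\eta$ on $S_-$ that equals $d\tau$ near the puncture and vanishes on the two ends. This is possible because $\eta$ is not required to vanish along the boundary. On $S_-$ take the sum of $cH\eta$ and the Floer datum, and interpolate to $H_\tau\,d\tau$ near the puncture. Since $H=0$ on $L$, the boundary condition on $K$ holds.

Glue $S_+$ to $S_-$ along a neck of length $R$. The result is a strip with $k$ distinct marked points. It carries a datum, which we make generic by a perturbation that tends to zero as $R\to\infty$. Let $w$ be a solution counted by $T_k$ for this datum. By \eqref{eq:stripindex},
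\begin{equation}\label{eq:area}
\area(w)\leq k+n/2.
\end{equation}

The only large term in the curvature of the datum is $\kappa'(r)\,cH\,dr\wedge d\tau$, which is nonpositive. Take the Morse function and the perturbations small. The energy identity then bounds the energy of $w$ by $\area(w)+1$. Apply the same identity to the part $S'$ of the domain on the strip side of a circle $\{r\}\times S^1$ in the neck. It gives
\begin{equation}\label{eq:energy}
\int_{S'}w^*\omega\ \geq\ \int_0^1H_\tau(w(r,\tau))\,d\tau-1.
\end{equation}

\medskip
\noindent{\bf Step 2: the limit.} Let $w_\nu$ be such solutions, with $R_\nu\to\infty$. Their energies are bounded. So a subsequence converges on compact subsets of $S_+$ to a solution $w_+$ with finitely many trees of spheres attached. Let $\alpha$ be the total area of these trees. Since $w_+$ has finite energy, there are $r_j\to-\infty$ such that the loops $w_+(r_j,\cdot)$ converge, with lengths converging, to a $1$-periodic orbit $\gamma$ of $H_\tau$.

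We claim that $\gamma$ is not a constant in $\{H=1\}$. Suppose it is. Take $j$ large and then $\nu$ large, so that $w_\nu(r_j,\cdot)$ is a very short loop close to $\{H=1\}$. Cut the domain along this circle. By \eqref{eq:energy}, the strip side has area at least $c-2$.

Close up the other side by a small cone on the loop. This gives a $2$-cycle in $X$, on which $\omega$ and $\theta$ have the same integral. By \eqref{eq:positive}, this side of $w_\nu$ therefore has area at least $-1$. So $\area(w_\nu)\geq c-3$, which contradicts \eqref{eq:area}.

\medskip
\noindent{\bf Step 3: the intersection number.} By Lemma \ref{l:orbits}, $\gamma$ is nondegenerate, lies in the interior of $U$, and has $\deg\gamma\leq C_0$. Hence $w_+$ is asymptotic to $\gamma$ and enters the interior of $U$, so Lemma \ref{l:dimension} applies to it.

The polar divisor of $\Omega$ is $D$. So the Chern number of the configuration relative to $\Omega$ is $\int w_+^*\theta+\alpha$. Lemma \ref{l:dimension} gives
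\[0\ \leq\ \deg\gamma+2\Big(\int w_+^*\theta+\alpha\Big)-2k.\]
By \eqref{eq:positive}, the rest of the domain contributes nonnegatively to $w_\nu\cdot D=\int w_\nu^*\theta$. Therefore, along the subsequence,
\[\liminf_\nu\ w_\nu\cdot D\ \geq\ \int w_+^*\theta+\alpha\ \geq\ k-C_0/2.\]
The original sequence was arbitrary. So for $R$ large, every solution counted by $T_k$ satisfies $w\cdot D\geq k-C_0/2-1$.

\medskip
\noindent{\bf Step 4: conclusion.} By \eqref{eq:order}, every matrix entry of $T_k$ has order at least $(k-C_0/2-1)\ord q$. By Proposition \ref{p:power}, the diagonal entries are $\pm y^k$. Hence
\[k\ord y\geq(k-C_0/2-1)\ord q.\]
Since $C_0$ does not depend on $k$, letting $k\to\infty$ gives $\ord y\geq\ord q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\part{Classifying Stein fillable contact toric manifolds}\label{part:class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

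In Section \ref{s:arc} we show that a class which is nonzero on $Y$ would violate Theorem \ref{t:div}. That argument is purely algebraic, and uses nothing about $F$ except Proposition \ref{p:shape}. Section \ref{s:class} completes the classification.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polar curves of the potential}\label{s:arc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{p:arc}
Let $h\in\Hom(A,\Z)$. Suppose there is no $a\in\fg^*$ with $h(\beta_i)=\la a,v_i\ra$ for all $i$. Then there are a primitive $u\in\Z_G$ with $\la m,u\ra=0$, a homomorphism $\rho:A\to\C[[s]]^\times$, and a nonzero $q\in\C[[s]]$ such that
\[\partial\nabla F(\rho)=qu\qquad\text{and}\qquad\ord\la h,\nabla F(\rho)\ra<\ord q.\]
\end{prop}

\begin{proof}
Let $\Lambda=\ker m\subset\Z_G$, and let $T$ be the torus of characters $x:\Z_G\to\C^*$ with $x^{v_1}=1$. Its character lattice is $\Z_G/\Z v_1\cong\Lambda$. For $(t,x)\in\C^*\times T$, put
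\[\rho_{t,x}(\beta)=t^{h(\beta)}x^{\partial\beta},\qquad f(t,x)=\sum N_\beta\,\rho_{t,x}(\beta).\]
Write $y=\la h,\nabla F(\rho_{t,x})\ra$ and $\psi=\partial\nabla F(\rho_{t,x})$. Then $\la m,\psi\ra=f$ and
\begin{equation}\label{eq:df}
df=y\,d\log t+\la d\log x,\psi\ra.
\end{equation}
So on the hypersurface $\{f=0\}$ we have $\psi\in\Lambda\otimes\C$, and $(y:\psi)$ is the logarithmic Gauss map.

\medskip
\noindent{\bf Step 1: the Gauss map is dominant.} By Proposition \ref{p:shape}, the Newton polytope of $f$ in the variable $x$ is $Q$, and the coefficient of $x^{v_i}$ is $\pm t^{h(\beta_i)}$.

Since $n\geq4$, the two-dimensional faces of $Q$ are proper faces, hence triangles. So every Minkowski summand of $Q$ is homothetic to $Q$ or is a point \cite{Shep}. The edges of $Q$ are primitive, so in any decomposition into two lattice polytopes one summand is a point. Thus in any factorization of $f$, one factor is a monomial in $x$ times a Laurent polynomial in $t$. The latter divides $t^{h(\beta_1)}$. Hence $f$ is irreducible.

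By the hypothesis on $h$, the points $(h(\beta_i),v_i)$ span an affine space of dimension $n$. So the Newton polytope of $f$ in $(t,x)$ has full dimension. By Lemma \ref{l:gauss}, the Gauss map is dominant.

\medskip
\noindent{\bf Step 2: choice of a curve.} The image of the Gauss map contains a dense Zariski open subset of $\PP(\C\oplus(\Lambda\otimes\C))$. Since rational points are Zariski dense, there is a primitive $u\in\Lambda$ with the following two properties:
\begin{itemize}
\item the line $\{(z:u)\mid z\in\C\}$ meets this open set; and
\item $\la a_E,u\ra\neq0$ for every facet $E$ of $Q$.
\end{itemize}
By the first property, $\{f=0\}$ contains an irreducible curve $\Gamma$ on which $\psi=qu$, for a function $q\not\equiv0$, and on which $y/q$ is nonconstant. By \eqref{eq:df}, on $\Gamma$ we have
\begin{equation}\label{eq:polar}
\frac yq\,d\log t=-d\log x^u.
\end{equation}
Being nonconstant, $y/q$ has a pole at some point $P$ of the smooth projective model of $\Gamma$.

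\medskip
\noindent{\bf Step 3: the pole lies over $\C^*\times T$.} Suppose $t$ had a zero or a pole at $P$. Then $d\log t$ would have a simple pole there. Since $d\log x^u$ has at most a simple pole, \eqref{eq:polar} would make $y/q$ regular at $P$. So $t$ is a unit at $P$.

Define $\ell\in\Z_G^*$ by $\la\ell,v\ra=\ord_Px^v$, and suppose that $\ell\neq0$. Since $\la\ell,v_1\ra=0$, the function $\ell$ is nonconstant on $Q$. So it attains its minimum on a face contained in some facet $E$.

As $t$ is a unit, Proposition \ref{p:shape} shows that the terms of lowest order in $\psi$ are $\pm t^{h(\beta_i)}x^{v_i}v_i$, for the vertices $v_i$ of this face. These vertices are linearly independent, so the terms do not cancel. The leading coefficient of $\psi=qu$ is therefore a nonzero vector annihilated by $a_E$. This contradicts $\la a_E,u\ra\neq0$. So $\ell=0$.

Now expand $t$, $x$, and $q$ in a local parameter $s$ at $P$. Then $\rho=\rho_{t,x}$ takes values in $\C[[s]]^\times$ and $q\in\C[[s]]$. Since $P$ is a pole of $y/q$, we have $\ord y<\ord q$.
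\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification}\label{s:class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recall each statement before proving it.
\\

\noindent{\bf Theorem \ref{t:liouville}.} Let $Y$ be a contact toric manifold of Reeb type and of dimension at least seven, with $c_1(Y)=0$. Let $W$ be a Liouville filling of $Y$ with $c_1(W)$ torsion. Then the restriction map $H^2(W;\Q)\to H^2(Y;\Q)$ is zero.

\begin{proof}
A class in $H^2(\hW;\Q)$ vanishes on $L$, because every class in $H^2(M;\Q)$ does. So it lifts to $H^2(\hW,L;\Q)$, and a multiple of the lift is an element $h\in\Hom(A,\Z)$. By Theorem \ref{t:div} and Proposition \ref{p:arc}, there is $a\in\fg^*$ with $h(\beta_i)=\la a,v_i\ra$ for all $i$. By \eqref{eq:H2}, the class restricts to zero on $Y$.
\end{proof}

\noindent{\bf Theorem \ref{t:main}.} Let $Y$ be a contact toric manifold of dimension $2n-1\geq7$ with torsion first Chern class. Then $Y$ is Stein fillable if and only if it is isomorphic, up to an automorphism of the torus, to the boundary of $T^*\T^k\times\C^{n-k}$ for some $0\leq k\leq n$. In particular, if $Y$ is Stein fillable and of Reeb type, then $Y$ is the standard sphere.

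\begin{proof}
The manifolds $T^*\T^k\times\C^{n-k}$ are Stein. By Section \ref{s:review}, their boundaries for $k\geq1$ are exactly the contact toric manifolds that are not of Reeb type. So let $Y$ be of Reeb type, with a Stein filling $W$.

The manifold $W$ is obtained from $Y$ by attaching cells of dimension at least $n\geq4$. Hence $\pi_1(W)=\pi_1(Y)$, which is finite. The universal cover $\widetilde W$ is a Stein filling of the universal cover $\widetilde Y$, and restriction is an isomorphism
\[H^2(\widetilde W;\Z)\cong H^2(\widetilde Y;\Z).\]
The manifold $\widetilde Y$ is contact toric with the same cone $C$. Its lattice is the span of the $v_i$. Since $\widetilde Y$ is simply connected, $H^2(\widetilde Y;\Z)$ is torsion-free. So $c_1(\widetilde Y)=0$ and $c_1(\widetilde W)=0$.

Theorem \ref{t:liouville} now gives $H^2(\widetilde Y;\Q)=0$, so $d=n$ by \eqref{eq:H2}. The $v_i$ are then a basis of the lattice of $\widetilde Y$, and $\widetilde Y$ is the standard sphere.

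We finish as in \cite{EKP}. By the theorem of Eliashberg, Floer, and McDuff \cite{McD}, an exact filling of the standard sphere is diffeomorphic to a ball. Comparing Euler characteristics gives $|\pi_1(Y)|\cdot\chi(W)=\chi(\widetilde W)=1$. Hence $Y=\widetilde Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hyperplane}]
The prequantization $Y$ of $B$ is a contact toric manifold of Reeb type. Its first Chern class is the pullback of $c_1(B)$. By monotonicity, $c_1(B)$ is a rational multiple of the Euler class of $Y\to B$, so $c_1(Y)$ is torsion. By Theorem \ref{t:main}, $Y$ is the sphere with its standard torus action. The fibers of $Y\to B$ are the orbits of a circle in this torus that acts freely and is generated by a Reeb field. The only such circle gives the Hopf fibration.
\end{proof}

The following family shows that the obstruction in Theorem \ref{t:main} is not topological.

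\begin{ex}
For $k\geq1$, let $S^1$ act on $\C^5$ with weights $(1,1,k,-1,-k-1)$. The quotient at level zero is a toric cone with link
\[Y_k=\big\{|z_1|^2+|z_2|^2+k|z_3|^2=|z_4|^2+(k+1)|z_5|^2=1\big\}/S^1.\]
This is a free quotient of $S^5\times S^3$. So $Y_k$ is simply connected, with $\pi_2(Y_k)=\Z$ and $H^4(Y_k;\Z)=\Z/(k+1)$. The weights sum to zero, so $c_1(Y_k)=0$.

By Theorem \ref{t:main}, none of the $Y_k$ is Stein fillable. Yet each is strongly fillable \cite{Mar}, and its contact structure is homotopic, as an almost contact structure, to a Stein fillable one \cite{BCS}. The same holds for the prequantization of $\C P^1\times\C P^1\times\C P^1$ with the class $(1,1,1)$.
\end{ex}

\begin{rem}\label{r:sharp}
Theorem \ref{t:main} fails in dimension five. The cosphere bundle of $S^3$ is of Reeb type, has $c_1=0$, and is Stein fillable. Its polytope $Q$ is a square, which is a Minkowski sum of two segments.

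The hypothesis on $c_1$ is needed in every dimension. The hypersurface
\[\{x_0y_0+x_1y_1=0\}\subset\C P^1\times\C P^{n-1}\]
is smooth, ample, and toric. Its complement is a Stein filling of a contact toric manifold of Reeb type with second Betti number one. We do not classify the Stein fillable examples with non-torsion Chern class, for which the torus $L$ is no longer monotone.
\end{rem}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Logarithmic Gauss maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $T$ be a complex algebraic torus with Lie algebra $\mathfrak t$, and trivialize its cotangent bundle by invariant forms. The {\em logarithmic Gauss map} of a hypersurface sends a smooth point to its conormal line in $\PP(\mathfrak t^*)$. The following fact is well known.

\begin{lemma}\label{l:gauss}
Let $f$ be an irreducible Laurent polynomial on $T$ whose Newton polytope has dimension $\dim T$. Then the logarithmic Gauss map of $\{f=0\}$ is dominant.
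\end{lemma}

\begin{proof}
The conormal bundle $\mathcal L\subset T\times\mathfrak t^*$ of the smooth locus is an irreducible Lagrangian subvariety. Let $B$ be the closure of its projection to $\mathfrak t^*$, and suppose that $B\neq\mathfrak t^*$.

At a general point $(z,\lambda)\in\mathcal L$, the differential of the projection has image $T_\lambda B$. Since $\mathcal L$ is Lagrangian, its kernel is the annihilator $\mathfrak a_\lambda\subset\mathfrak t$ of $T_\lambda B$, which is nonzero. So the general fiber is an algebraic variety whose tangent space is constantly $\mathfrak a_\lambda$. Its components are therefore open in cosets of a subtorus with Lie algebra $\mathfrak a_\lambda$.

There are only countably many subtori, so $\mathfrak a_\lambda$ is the same for general $\lambda$. Thus $\{f=0\}$ is invariant under a subtorus of positive dimension. Then $f$ is an eigenfunction for that subtorus, and its Newton polytope lies in a hyperplane. This is a contradiction.
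\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} K. Altmann, {\em Minkowski sums and homogeneous deformations of toric varieties}, T\^ohoku Math. J. 47 (1995), 151--184.

\bibitem{Aur} D. Auroux, {\em Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007).

\bibitem{BC} P. Biran and O. Cornea, {\em Lagrangian topology and enumerative geometry}, Geom. Topol. 16 (2012).

\bibitem{BSV} M. S. Borman, N. Sheridan, and U. Varolgunes, {\em Quantum cohomology as a deformation of symplectic cohomology}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem{BCS} J. Bowden, D. Crowley, and A. Stipsicz, {\em The topology of Stein fillable manifolds in high dimensions I}, Proc. London Math. Soc. 109 (2014).

\bibitem{BGL} D. Burns, V. Guillemin, and E. Lerman, {\em Toric symplectic singular spaces I: isolated singularities}, J. Symplectic Geom. 3 (2005).

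\bibitem{BGL2} D. Burns, V. Guillemin, and E. Lerman, {\em K\"ahler metrics on singular toric varieties}, Pacific J. Math. 238 (2008).

\bibitem{CR} W. Chen and Y. Ruan, {\em Orbifold Gromov--Witten theory}, Contemp. Math. 310 (2002).

\bibitem{CO} C.-H. Cho and Y.-G. Oh, {\em Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006).

\bibitem{CP} C.-H. Cho and M. Poddar, {\em Holomorphic orbi-discs and Lagrangian Floer cohomology of symplectic toric orbifolds}, J. Differential Geom. 98 (2014).

\bibitem{EKP} Y. Eliashberg, S. S. Kim, and L. Polterovich, {\em Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006).

\bibitem{FHS} A. Floer, H. Hofer, and D. Salamon, {\em Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).

\bibitem{GM} S. Galkin and G. Mikhalkin, {\em Singular symplectic spaces and holomorphic membranes}, arXiv:2203.10043.

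\bibitem{Gir} E. Giroux, {\em Remarks on Donaldson's symplectic submanifolds}, Pure Appl. Math. Q. 13 (2017).

\bibitem{Ler} E. Lerman, {\em Contact toric manifolds}, J. Symplectic Geom. 1 (2003).

\bibitem{Ler2} E. Lerman, {\em Homotopy groups of K-contact toric manifolds}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{Mar} A. Marinkovi\'c, {\em Symplectic fillability of toric contact manifolds}, arXiv:1501.06147.

\bibitem{McD} D. McDuff, {\em Symplectic manifolds with contact type boundaries}, Invent. Math. 103 (1991).

\bibitem{Oba} T. Oba, {\em A note on Stein fillability of circle bundles over symplectic manifolds}, arXiv:2404.14028.

\bibitem{Oh} Y.-G. Oh, {\em Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Internat. Math. Res. Notices (1996).

\bibitem{PP} P. Popescu-Pampu, {\em On the cohomology rings of holomorphically fillable manifolds}, Contemp. Math. 475 (2008).

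\bibitem{Sei} P. Seidel, {\em Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Shep} G. C. Shephard, {\em Decomposable convex polyhedra}, Mathematika 10 (1963).

\bibitem{She} N. Sheridan, {\em On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES 124 (2016).

\bibitem{Ton} D. Tonkonog, {\em From symplectic cohomology to Lagrangian enumerative geometry}, arXiv:1711.03292.

\bibitem{Wol} S. Wolbert, {\em Symplectic toric stratified spaces with isolated singularities}, arXiv:1510.05740.

\bibitem{Zhou} Z. Zhou, {\em On fillings of contact links of quotient singularities}, arXiv:2208.06086.

\end{thebibliography}

\end{document}
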